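\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lin}{span}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\NA}{NA}
\DeclareMathOperator{\id}{id}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tri}[1]{{|\mkern-2mu|\mkern-2mu|#1|\mkern-2mu|\mkern-2mu|}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

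\begin{document}

\title{A Lipschitz Bishop-Phelps theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every Banach space $X$, each Lipschitz map from a compact convex subset of a Hilbert space into $X^*$ is a uniform limit of maps which take only norm attaining values and have no larger Lipschitz constant. Segments can even be approximated in the Lipschitz norm. It follows that every two-dimensional subspace of $X^*$ is carried into the norm attaining functionals by a homogeneous bi-Lipschitz map of distortion arbitrarily close to one. Thus the known negative answers to the questions on planes and cones of norm attaining functionals become positive in the Lipschitz category. We also show that the Hilbertian parameter is needed, and that ``Lipschitz'' cannot be improved to $C^1$. In fact, every separable space containing $c_0$ has an equivalent norm for which the non-zero norm attaining functionals contain no $C^1$ curve outside a ray and are linearly independent up to proportionality.
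\end{abstract}


\maketitle

\section{Introduction}

The Bishop-Phelps theorem \cite{BP1,BP2} says that the set $\NA(X)$ of norm attaining functionals on a Banach space $X$ is dense in $X^*$. It treats one functional at a time, and several well-known problems ask whether a whole finite-dimensional family of functionals can be made norm attaining at once. Singer \cite[Problem~2.1]{Singer} asked for a proximinal subspace of codimension two, and Godefroy \cite[Problem~III]{God} for a two-dimensional subspace inside $\NA(X)$. Both questions were answered in the negative by a renorming of $c_0$, in work of Read \cite{Read} and Rmoutil \cite{Rmoutil}; see \cite{KLMW1} for more examples. Kadets, L\'opez, Mart\'{\i}n and Werner then proved that a non-trivial cone in $\NA(X)$ suffices to produce norm attaining operators of rank two, and asked whether such a cone always exists \cite[Theorem~2.9 and Problem~2.11]{KLMW2}. This fails too: Mart\'{\i}n \cite{Martin} constructed a space for which every plane in $X^*$ meets $\NA(X)$ in at most two lines.

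In the other direction, De~Bernardi and Vesel\'y \cite{DV} showed that the norm attaining functionals of norm one form a locally uncountable set as soon as $\dim X\ge2$. Vesel\'y \cite{Vesely} proved that this set is pathwise connected and locally pathwise connected if, in addition, $X$ has an equivalent Fr\'echet smooth norm. De~Bernardi \cite{DeB} obtained higher connectedness properties, again under additional hypotheses. These results are topological. The purpose of this paper is to show that, with no hypothesis on $X$, the set $\NA(X)$ is also metrically rich, and that Lipschitz regularity is the right level at which to say so.

The main theorem is proved in Section~\ref{sect:lipschitz}. If $K$ is a compact convex subset of a Hilbert space, then every Lipschitz map $f\colon K\longrightarrow X^*$ is a uniform limit of maps $g\colon K\longrightarrow\NA(X)$ with $\Lip(g)\le\Lip(f)$. The Bishop-Phelps theorem is the case in which $K$ is a point. As in that theorem, the unit ball may be replaced by any bounded closed convex set. It follows that every finite-dimensional subspace of $X^*$ is sent into $\NA(X)$ by a positively homogeneous Lipschitz map close to the identity.

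Section~\ref{sect:planes} gives a finer result for one parameter. The segment between two norm attaining functionals can be moved into $\NA(X)$ by a perturbation of arbitrarily small Lipschitz constant which fixes its ends. Hence $\NA(X)$ contains an almost isometric homogeneous copy of every plane of $X^*$. So the planes and cones asked for in \cite{God} and \cite{KLMW2} exist in every Banach space, up to an arbitrarily small bi-Lipschitz bending.

Section~\ref{sect:examples} shows that the main theorem cannot be improved in two natural directions. First, we renorm any separable space containing $c_0$ so that every $C^1$ curve in $\NA(X)\setminus\{0\}$ stays on a ray. For this norm, every $n$-dimensional subspace of $X^*$ meets $\NA(X)$ in at most $n$ lines. The case $n=2$ is Mart\'{\i}n's theorem, which in turn contains those of Read and Rmoutil. Second, we show that $K$ cannot be an arbitrary compact convex subset of a Banach space, even if a loss in the Lipschitz constant is allowed. Section~\ref{sect:question} states a question that we leave open. Our maps are not linear, and we do not decide the problem, which motivated \cite{KLMW2}, of approximating finite rank operators by norm attaining ones.

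\bigskip

Here is our notation. All spaces are real; the positive results apply to complex spaces by taking real parts. We write $B_X$ for the closed unit ball of $X$, and $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for the Euclidean norm and inner product. The Lipschitz constant of a map $f$ is $\Lip(f)$, and $\|f\|_\infty$ is its supremum norm. In Sections~\ref{sect:lipschitz} and~\ref{sect:planes}, $C$ is a non-empty bounded closed convex subset of a Banach space $X$, and
$$
\sigma(f)=\sup_{x\in C}f(x),\qquad \NA(C)=\{f\in X^*\colon f(x)=\sigma(f)\text{ for some }x\in C\}.
$$
Thus $\NA(B_X)$ is the set $\NA(X)$.

\section{Lipschitz families of norm attaining functionals}\label{sect:lipschitz}

By the examples just mentioned, an affine family of functionals cannot in general be approximated by affine families of norm attaining ones. Our main result says that Lipschitz families can.

\begin{theorem}\label{thm:main}
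Let $K$ be a non-empty compact convex subset of a Hilbert space, let $f\colon K\longrightarrow X^*$ be Lipschitz, and let $\eps>0$. Then there is a map $g\colon K\longrightarrow \NA(C)$ such that
$$
\|g-f\|_\infty\le\eps\qquad\text{and}\qquad \Lip(g)\le\Lip(f).
$$
Moreover, there is a norm compact set $Q\subset C$ such that every $g(t)$ attains its supremum over $C$ at a point of $Q$.
\end{theorem}

We record a consequence before turning to the proof.

\begin{corollary}\label{cor:subspaces}
Let $E$ be an $n$-dimensional subspace of $X^*$ and let $0<\eps<1$. There is a positively homogeneous map $\Psi\colon E\longrightarrow\NA(X)$ with $\Lip(\Psi)\le3\sqrt n$ and $\|\Psi(e)-e\|\le\eps\|e\|$ for all $e\in E$.
\end{corollary}

\begin{proof}
By John's theorem, $E$ has a Euclidean norm with $\|e\|\le|e|\le\sqrt n\|e\|$. Apply the theorem to the inclusion of its unit ball into $X^*$, with error $\eps/\sqrt n$. Then $\Lip(g)\le1$ and $\|g\|_\infty\le2$. Put $\Psi(0)=0$ and $\Psi(e)=|e|\,g(e/|e|)$ otherwise, so that $\|\Psi(e)-e\|\le\eps\|e\|$. If $|e|\ge|e'|>0$, then
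$$
\|\Psi(e)-\Psi(e')\|\le 2(|e|-|e'|)+|e'|\,\Bigl|\frac{e}{|e|}-\frac{e'}{|e'|}\Bigr|\le3|e-e'|. \qedhere
$$
\end{proof}

The plan of the proof of Theorem~\ref{thm:main} is as follows. A functional, together with an upper bound for it on $C$, is an affine function which is non-negative on $C$, and we want this function to have a zero in $C$. The Hahn-Banach theorem lowers such a function for each value of the parameter separately, with no regularity in the parameter. A convolution restores regularity, but makes an error of first order in the smoothing radius, which is too large to iterate. We therefore first change the parameter by a proximal map, in the sense of Moreau \cite{Moreau}. This makes the error quadratic, and then the iteration converges.

Let $\A$ be the space of continuous affine functions on $X$. We write $a\in\A$ as $a(y)=a(0)-s(a)(y)$ and call $s(a)\in X^*$ its \emph{slope}. With the norm $|a(0)|+\|s(a)\|$, $\A$ is a Banach space. Let $\A_+$ be the closed cone of those $a\in\A$ which are non-negative on $C$. Since $a\in\A_+$ means that $\sigma(s(a))\le a(0)$, we have
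\begin{equation}\label{eq:defect}
\sigma(s(a))-s(a)(y)\le a(y)\qquad(a\in\A_+,\ y\in C).
\end{equation}

The first lemma is a variant of the separation argument of Bishop and Phelps.

\begin{lemma}\label{lem:HB}
Let $S\subset C$ be non-empty and convex, let $\rho,\delta>0$, and put $D=\{y\in C\colon\dist(y,S)\le\rho\}$. Suppose that $a\in\A$ is non-negative on $D$ and that $a(x)\le\delta$ for some $x\in S$. Then there is $b\in\A$ such that
$$
a+b\in\A_+,\qquad b\le0\text{ on }D,\qquad\|s(b)\|\le\delta/\rho.
$$
\end{lemma}

\begin{proof}
The function $\phi(y)=\frac\delta\rho\max\{\dist(y,S)-\rho,0\}$ is convex and $\delta/\rho$-Lipschitz on $X$, and it vanishes on $D$. Let $y\in C\setminus D$ and $\lambda=\rho/\dist(y,S)$. Then $(1-\lambda)x+\lambda y\in D$, so $0\le(1-\lambda)\delta+\lambda a(y)$, that is, $-a(y)\le\phi(y)$. Hence $-a\le\phi$ on all of $C$. Separating the open epigraph of $\phi$ from the convex set $\{(y,-a(y))\colon y\in C\}$, we get $b\in\A$ with $-a\le b$ on $C$ and $b\le\phi$ on $X$. The last inequality gives both $b\le0$ on $D$ and $\|s(b)\|\le\delta/\rho$.
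\end{proof}

The second lemma is a standard fact about support functions. It will be used again in Section~\ref{sect:planes}.

\begin{lemma}\label{lem:support}
Let $Z\subset\R\times\R^n$ be non-empty, compact and convex, and put $\mu(h)=\min\{c+\langle w,h\rangle\colon(c,w)\in Z\}$. If $q\in\R^n$ and $\mu(h)\le\mu(0)+\langle q,h\rangle+o(|h|)$ as $h\to0$, then $(\mu(0),q)\in Z$.
\end{lemma}

\begin{proof}
Fix a unit vector $e$. For $\lambda>0$ let $(c_\lambda,w_\lambda)\in Z$ realize $\mu(\lambda e)$. As $c_\lambda\ge\mu(0)$, the hypothesis gives $c_\lambda\to\mu(0)$ and $\langle w_\lambda,e\rangle\le\langle q,e\rangle+o(1)$ as $\lambda\to0$. So the compact convex set $\{w\colon(\mu(0),w)\in Z\}$ contains a point with $\langle w,e\rangle\le\langle q,e\rangle$. Since $e$ is arbitrary, it contains $q$.
\end{proof}

We now describe the smoothing. Fix $n$, and call a map on $\R^n$ \emph{periodic} if it is invariant under translation by $2\Z^n$. Let $\kappa$ be the probability density on $\R^n$ proportional to $\exp(-\omega)$, where $\omega(z)=\sqrt{1+|z|^2}$, and put
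$$
\kappa_r(z)=r^{-n}\kappa(z/r),\qquad M=\int_{\R^n}(1+|z|^2)e^{|z|/2}\kappa(z)\,dz\in[1,\infty).
$$
For a unit vector $e$, both $(\partial_e\omega)^2$ and $\partial_e^2\omega$ take values in $[0,1]$. Therefore
\begin{equation}\label{eq:kernel}
|\partial_e\kappa_r|\le\kappa_r/r\qquad\text{and}\qquad|\partial_e^2\kappa_r|\le\kappa_r/r^2 .
\end{equation}
In particular, $\Lip(\kappa_r*v)\le\|v\|_\infty/r$ for every bounded strongly measurable map $v$ from $\R^n$ into a Banach space.

\begin{definition}
Let $r,\delta>0$. An \emph{$(r,\delta)$-system} is a pair $(d,S)$ such that
\begin{enumerate}
\item[(i)] $d=\kappa_r*a$ for a bounded, periodic, strongly measurable $a\colon\R^n\longrightarrow\A_+$;
\item[(ii)] $S$ is the convex hull of a finite subset of $C$, and for every $t\in\R^n$ there is $x\in S$ with $d(t)(x)\le\delta$.
\end{enumerate}
We write $d(t,y)=d(t)(y)$. The map $t\mapsto s(d(t))$ is the \emph{slope} of the system.
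\end{definition}

The map $d$ of a system is periodic and Lipschitz, with values in $\A_+$. Let $y\in C$. Since $a(\cdot)(y)\ge0$, the function $d(\cdot,y)$ inherits the inequalities \eqref{eq:kernel}. The first gives $d(t+h,y)\le e^{|h|/r}d(t,y)$, and then the second gives
\begin{equation}\label{eq:taylor}
\bigl|d(t+h,y)-d(t,y)-\langle\nabla d(t,y),h\rangle\bigr|\le\frac{|h|^2}{2r^2}\,e^{|h|/r}\,d(t,y).
\end{equation}
The factor $d(t,y)$ on the right is the reason for our choice of kernel.

\begin{lemma}\label{lem:prox}
Let $(d,S)$ be an $(r,\delta)$-system, let $D$ be convex with $S\subset D\subset C$, and put $H(t)=\inf_{y\in D}d(t,y)$. For every $\Lambda\ge2$ there is a map $p\colon\R^n\longrightarrow\R^n$ with the following properties.
\begin{enumerate}
\item[(a)] $p-\id$ is periodic, $\|p-\id\|_\infty\le r$, and $\Lip(p)\le\Lambda/(\Lambda-1)$.
\item[(b)] For every $\tau\in\R^n$ and $0<\eta\le\delta$ there is $y\in D$ such that, for all $\tau'\in\R^n$,
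$$
d(p(\tau'),y)-H(p(\tau'))\le(\eta+3\Lambda\delta u^2)\,e^{2u},\qquad\text{where }u=|\tau'-\tau|/r.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
The function $H$ is periodic and takes values in $[0,\delta]$. It is Lipschitz because $C$ is bounded. By \eqref{eq:taylor}, for $|h|\le r/2$ we have
$$
H(t+h)+H(t-h)\le\Bigl(2+\frac{|h|^2}{r^2}e^{|h|/r}\Bigr)H(t)\le2H(t)+\alpha|h|^2,\qquad\text{where }\alpha=\frac{2\delta}{r^2}.
$$
So $\psi(t)=\frac\alpha2|t|^2-H(t)$ is continuous and locally midpoint convex, hence convex. Put $\beta=\Lambda\alpha$, and let $p(\tau)$ be the unique minimizer of the strongly convex function
$$
F_\tau(t)=\tfrac\beta2|t-\tau|^2-H(t).
$$

(a) Periodicity follows from uniqueness. From $F_\tau(p(\tau))\le F_\tau(\tau)$ we get $|p(\tau)-\tau|^2\le2\delta/\beta\le r^2$. Moreover, $\beta\tau-(\beta-\alpha)p(\tau)\in\partial\psi(p(\tau))$, so the monotonicity of $\partial\psi$ gives $\Lip(p)\le\beta/(\beta-\alpha)=\Lambda/(\Lambda-1)$.

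(b) Write $t=p(\tau)$ and $q=\beta(t-\tau)$. As $t$ minimizes $F_\tau$,
$$
H(t+h)\le H(t)+\langle q,h\rangle+\tfrac\beta2|h|^2\qquad(h\in\R^n).
$$
Let $Z$ be the closure of $\{(d(t,y),\nabla d(t,y))\colon y\in D\}$. This set is compact and convex. By \eqref{eq:taylor}, the corresponding function $\mu$ in Lemma~\ref{lem:support} satisfies $\mu(h)=H(t+h)+O(|h|^2)$. Hence $(H(t),q)\in Z$, and we can choose $y\in D$ with
$$
d(t,y)\le H(t)+\eta\le2\delta\qquad\text{and}\qquad|\nabla d(t,y)-q|\le\eta/r .
$$

Now take any $\tau'$, and put $t'=p(\tau')$ and $h=t'-t$. By (a), $|h|\le2ru$. The inequality $F_{\tau'}(t')\le F_{\tau'}(t)$ reads
$$
H(t)-H(t')\le-\beta\langle t-\tau',h\rangle-\tfrac\beta2|h|^2 .
$$
Adding $\langle q,h\rangle=\beta\langle t-\tau,h\rangle$, we obtain
$$
H(t)+\langle q,h\rangle-H(t')\le\beta\langle\tau'-\tau,h\rangle-\tfrac\beta2|h|^2\le\tfrac\beta2|\tau'-\tau|^2=\Lambda\delta u^2 .
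$$
Together with \eqref{eq:taylor} and the choice of $y$, this yields
$$
d(t',y)-H(t')\le\eta(1+2u)+\Lambda\delta u^2+4\delta u^2e^{2u}\le(\eta+3\Lambda\delta u^2)e^{2u}. \qedhere
$$
\end{proof}

The next lemma is the step of the iteration. Its point is that the ratio $\delta/r$ improves by a factor of order $1/\Lambda$.

\begin{lemma}\label{lem:step}
Let $(d,S)$ be an $(r,\delta)$-system with slope $f$, and let $\rho>0$ and $\Lambda\ge2$. Put $r'=r/\Lambda^2$ and $\delta'=4M\delta/\Lambda^3$. Then there is an $(r',\delta')$-system $(d',S')$ with $S'\subset S+\rho B_X$ whose slope $f'$ satisfies
$$
\Lip(f')\le\frac{\Lambda}{\Lambda-1}\Lip(f)+\frac{\delta}{\rho r'}\qquad\text{and}\qquad\|f'-f\|_\infty\le2Mr\Lip(f)+\frac\delta\rho .
$$
\end{lemma}

\begin{proof}
Let $D=C\cap(S+\rho B_X)$, take $H$ and $p$ from Lemma~\ref{lem:prox}, and put $\eta=\delta/\Lambda^3$. For each $t$, the affine function $d(t)-H(t)$ is non-negative on $D$ and at most $\delta$ at some point of $S$. Let $b_t$ be given for it by Lemma~\ref{lem:HB}. By continuity, $d(t')-H(t')+b_t+\eta\in\A_+$ for all $t'$ near $t$. Since $\R^n/2\Z^n$ is compact, we obtain a periodic Borel map $b\colon\R^n\longrightarrow\A$ with finitely many values such that, for all $t$,
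$$
d(t)-H(t)+b(t)\in\A_+,\qquad b(t)\le\eta\text{ on }D,\qquad\|s(b(t))\|\le\delta/\rho .
$$
Define $a'=(d-H+b)\circ p$ and $d'=\kappa_{r'}*a'$. The map $a'$ is bounded, periodic and strongly measurable, with values in $\A_+$.

Fix $\tau$, and choose $y\in D$ by Lemma~\ref{lem:prox}(b). For $\tau'=\tau-r'z$ we have $u=|z|/\Lambda^2\le|z|/4$ and $\Lambda\delta u^2=\eta|z|^2$. Therefore
$$
a'(\tau-r'z)(y)\le\eta+(\eta+3\eta|z|^2)e^{|z|/2}\le3\eta(1+|z|^2)e^{|z|/2}.
$$
Integration against $\kappa$ gives $d'(\tau,y)\le3M\eta<\delta'$. The inequality $d'(\cdot,y)<\delta'$ persists near $\tau$. By compactness, finitely many points $y\in D$ serve all $\tau$, and we let $S'$ be their convex hull.

Finally, $f'=\kappa_{r'}*(f\circ p)+\kappa_{r'}*(s\circ b\circ p)$. The second term is bounded by $\delta/\rho$ and has Lipschitz constant at most $\delta/(\rho r')$. The first has Lipschitz constant at most $\Lip(f)\Lip(p)$, and its uniform distance from $f$ is at most $(r+Mr')\Lip(f)\le2Mr\Lip(f)$.
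\end{proof}

Everything is now in place for the main proof.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We start with three reductions.

First, if $f$ is constant, the statement is the Bishop-Phelps theorem. Otherwise we may replace $f$ by $(1-\eta)f$ for a small $\eta>0$. So it suffices to prove the theorem with the weaker estimate $\Lip(g)\le\Lip(f)+\eps$.

Second, let $K_0$ be the convex hull of a finite $\eta$-net of $K$. The nearest point map $\pi\colon K\longrightarrow K_0$ is $1$-Lipschitz and moves points by at most $\eta$. If $g_0$ approximates $f|_{K_0}$, then $g_0\circ\pi$ approximates $f$ with an additional error of at most $\eta\Lip(f)$. So we may assume that $K$ is finite-dimensional and, after a similarity, that $K\subset[0,1]^n$.

Third, compose $f$ with the nearest point map onto $K$ and with the $1$-Lipschitz map $t\mapsto(\dist(t_i,2\Z))_{i\le n}$. This extends $f$ to a periodic map on $\R^n$ with the same Lipschitz constant, which we call $L$.

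We now choose the parameters. Put $\Lambda_k=2^kN$ for $k\ge0$, where $N\ge64M$ is so large that $P=\prod_k\Lambda_k/(\Lambda_k-1)$ satisfies $P\le2$ and $PL\le L+\eps/2$. Let $r_0=\eps/(7M(L+\eps))$. The formula $a(t)(y)=\sigma(f(t))-f(t)(y)$ defines a continuous periodic map into $\A_+$. Let $d_0=\kappa_{r_0}*a$, and let $S_0$ consist of one point of $C$. Then $(d_0,S_0)$ is an $(r_0,\delta_0)$-system for some $\delta_0>0$. Its slope $f_0=\kappa_{r_0}*f$ satisfies $\Lip(f_0)\le L$ and $\|f_0-f\|_\infty\le MLr_0$. Define
$$
r_{k+1}=\frac{r_k}{\Lambda_k^2},\qquad\delta_{k+1}=\frac{4M\delta_k}{\Lambda_k^3},\qquad\rho_k=\frac R{2^k},\qquad c_k=\frac{\delta_k}{\rho_kr_{k+1}},
$$
where $R$ is so large that $c_0\le\eps/8$. Then $\delta_k\to0$ and $\sum_kr_k\le2r_0$. Also
$$
\frac{c_{k+1}}{c_k}=\frac{8M\Lambda_{k+1}^2}{\Lambda_k^3}=\frac{32M}{\Lambda_k}\le\frac12,
$$
so $\sum_kc_k\le\eps/4$.

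Applying Lemma~\ref{lem:step} successively with $\rho_k$ and $\Lambda_k$, we get $(r_k,\delta_k)$-systems $(d_k,S_k)$ with slopes $f_k$. By induction,
$$
\Lip(f_k)\le P\Bigl(L+\sum_jc_j\Bigr)\le L+\eps .
$$
Since $\delta_k/\rho_k=c_kr_{k+1}\le\eps r_k$, it follows that $\|f_{k+1}-f_k\|_\infty\le3M(L+\eps)r_k$. Hence $(f_k)$ converges uniformly to a map $g$ with $\Lip(g)\le L+\eps$ and $\|g-f\|_\infty\le7M(L+\eps)r_0=\eps$.

It remains to check attainment. Each $S_k$ is compact, and $S_j\subset S_k+2\rho_kB_X$ for $j\ge k$. So $\bigcup_kS_k$ is totally bounded, and its closure $Q\subset C$ is compact. Fix $t$. By \eqref{eq:defect}, there are $x_k\in S_k$ with $\sigma(f_k(t))-f_k(t)(x_k)\le\delta_k$. Any cluster point $x\in Q$ of $(x_k)$ satisfies $g(t)(x)=\sigma(g(t))$.
\end{proof}

\section{Almost linear planes of norm attaining functionals}\label{sect:planes}

The proximal maps used above need not be injective, so Theorem~\ref{thm:main} gives no lower Lipschitz estimate for $g$. For one parameter they can be avoided, and then $g-f$ is small in the Lipschitz norm.

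\begin{theorem}\label{thm:arcs}
Let $f_0,f_1\in\NA(C)$ and $\eps>0$. There is a curve $\gamma\colon[0,1]\longrightarrow\NA(C)$ with $\gamma(0)=f_0$ and $\gamma(1)=f_1$ such that
$$
\|\gamma(t)-\gamma(t')-(t-t')(f_1-f_0)\|\le\eps|t-t'|\qquad(t,t'\in[0,1]).
$$
\end{theorem}

In particular, the infimum of the lengths of the curves joining $f_0$ to $f_1$ within $\NA(C)$ is exactly $\|f_0-f_1\|$. By normalizing these curves, one also sees that the smoothness assumption in the result of Vesel\'y quoted in the introduction is not needed. The main consequence is the following non-linear answer to Godefroy's question.

\begin{corollary}\label{cor:planes}
Let $E$ be a two-dimensional subspace of $X^*$ and let $0<\eps<1$. There is a map $\Psi\colon E\longrightarrow\NA(X)$ with $\Lip(\Psi-\id)\le\eps$ and $\Psi(\lambda e)=\lambda\Psi(e)$ for all $\lambda\in\R$, $e\in E$. In particular,
$$
(1-\eps)\|e-e'\|\le\|\Psi(e)-\Psi(e')\|\le(1+\eps)\|e-e'\|\qquad(e,e'\in E).
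$$
\end{corollary}

\begin{proof}
Let $e_0,e_1$ be a basis of $E$, let $\eta>0$, and pick $f_i\in\NA(X)$ with $\|f_i-e_i\|\le\eta$. Let $\gamma$ be given by the theorem with error $\eta$. Then $w(t)=\gamma(t)-(1-t)e_0-te_1$ satisfies $\|w\|_\infty\le2\eta$ and $\Lip(w)\le3\eta$. Put $\Psi(0)=0$ and, for $\alpha,\beta\ge0$ not both zero,
$$
\Psi(\alpha e_0+\beta e_1)=(\alpha+\beta)\,\gamma\Bigl(\frac\beta{\alpha+\beta}\Bigr)=\alpha e_0+\beta e_1+(\alpha+\beta)\,w\Bigl(\frac\beta{\alpha+\beta}\Bigr).
$$
The last term is $5\eta$-Lipschitz in each of $\alpha$ and $\beta$. Define $\Psi$ in the same way on the cone generated by $e_1$ and $-e_0$, using a curve from $f_1$ to $-f_0$, and extend it to an odd map on $E$. The definitions agree on the common rays. So $\Psi-\id$ is $5\eta$-Lipschitz for the norm $|\alpha|+|\beta|$ on $E$, and it suffices to take $\eta$ small.
\end{proof}

The proof of Theorem~\ref{thm:arcs} uses two classical facts about closed convex subsets $D$, $W$ of $X$; see \cite[Chapter~3]{Phelps}.
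\begin{enumerate}
\item[(BR)] If $y'\in D$, $\theta>0$ and $f(y')\ge\sup_Df-\theta^2$, then there are $y\in D$ and $e\in X^*$ with $\|y-y'\|\le\theta$ and $\|e\|\le\theta$ such that $f+e$ attains its supremum over $D$ at $y$. This is the Br{\o}ndsted-Rockafellar theorem \cite{BR}.
\item[(SR)] Suppose that $C$ meets the interior of $W$, and that $f$ attains its supremum over $C\cap W$ at $y$. Then $f=h+\nu$, where $h$ and $\nu$ attain at $y$ their suprema over $C$ and over $W$, respectively. This is the sum rule for normal cones.
\end{enumerate}

\begin{definition}
Let $I=[\alpha,\beta]$ with $\alpha<\beta$, and let $m>0$. An \emph{$m$-chord} over $I$ is an affine map $(x,f)\colon I\longrightarrow C\times X^*$ such that $f(t)(x(t))=\sigma(f(t))$ for $t=\alpha$ and $t=\beta$, and
$$
\bigl(f(\beta)-f(\alpha)\bigr)\bigl(x(\beta)-x(\alpha)\bigr)\le m(\beta-\alpha).
$$
\end{definition}

For an $m$-chord and $t=(1-\lambda)\alpha+\lambda\beta\in I$, the convexity of $\sigma$ gives
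\begin{equation}\label{eq:chord}
\begin{aligned}
\sigma(f(t))-f(t)(x(t))&\le\lambda(1-\lambda)\bigl(f(\beta)-f(\alpha)\bigr)\bigl(x(\beta)-x(\alpha)\bigr)\\
&\le m\min\{t-\alpha,\beta-t\}.
\end{aligned}
\end{equation}
By a \emph{subdivision} of $I$ we mean a family of non-degenerate closed subintervals with disjoint interiors which covers $(\alpha,\beta)$ and is locally finite there.

\begin{lemma}\label{lem:chord}
Let $(x,f)$ be an $m$-chord over $I$ and let $\rho>0$. There are a map $\tilde f\colon I\longrightarrow X^*$ and a subdivision of $I$ such that
\begin{enumerate}
\item[(a)] $\tilde f=f$ at the endpoints of $I$, and $\Lip(\tilde f-f)\le6m/\rho$;
\item[(b)] over each interval $J$ of the subdivision there is a $\frac34m$-chord $(x_J,\tilde f|_J)$ with $x_J(J)\subset x(I)+\rho B_X$.
\end{enumerate}
\end{lemma}

\begin{proof}
An affine change of parameter multiplies $m$ and all Lipschitz constants by the same factor, so we assume $I=[0,1]$. Put
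$$
\varphi=f(1)-f(0),\qquad W=x(I)+\rho B_X,\qquad D=C\cap W,\qquad\Delta=\diam C .
$$
The function $H(t)=\sup_{y\in D}(f(0)+t\varphi)(y)$ is convex on $\R$. For $i=0,1$, the number $q_i=\varphi(x(i))$ belongs to $\partial H(i)$, and $0\le q_1-q_0\le m$. Fix $\eta>0$ with
$$
\eta(2+3\Delta)\le m/4\qquad\text{and}\qquad\eta(\rho+\Delta)\le m,
$$
and write $\hat t=\min\{t,1-t\}$.

We first construct new vertices. Let $0<t<1$ and $q\in\partial H(t)$. Apply Lemma~\ref{lem:support} to the closure of $\{(-f(t)(y),-\varphi(y))\colon y\in D\}$, for which $\mu(h)=-H(t+h)$. It gives points $y'\in D$ with $(f(t)(y'),\varphi(y'))$ arbitrarily close to $(H(t),q)$. By (BR) and (SR), there are $y_t\in D$ and $e_t,h_t,\nu_t\in X^*$ with
\begin{equation}\label{eq:vertex}
f(t)+e_t=h_t+\nu_t,\qquad\|e_t\|\le\eta\hat t,\qquad|\varphi(y_t)-q|\le\eta,
\end{equation}
such that $h_t$ and $\nu_t$ attain at $y_t$ their suprema over $C$ and over $W$, respectively. For $t\in\{0,1\}$ and $q=q_t$, the same holds with $y_t=x(t)$, $h_t=f(t)$ and $e_t=\nu_t=0$.

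These vertices satisfy two estimates. Since $x(t)\in C$ and $x(t)+\rho B_X\subset W$, inequality \eqref{eq:chord} gives
$$
\rho\|\nu_t\|\le(h_t+\nu_t)(y_t-x(t))=(f(t)+e_t)(y_t-x(t))\le(m+\eta\Delta)\hat t .
$$
Hence
\begin{equation}\label{eq:size}
\|h_t-f(t)\|\le\|e_t\|+\|\nu_t\|\le2m\hat t/\rho .
\end{equation}
Next, for two vertices with $t<t'$ we have $(\nu_{t'}-\nu_t)(y_{t'}-y_t)\ge0$, because both points lie in $W$. So \eqref{eq:vertex} gives
\begin{equation}\label{eq:mass}
\frac{(h_{t'}-h_t)(y_{t'}-y_t)}{t'-t}\le\varphi(y_{t'})-\varphi(y_t)+\eta\Delta\,\frac{\hat t+\hat t'}{t'-t}.
\end{equation}

Let $q^*=(q_0+q_1)/2$. The convex function $H(t)-q^*t$ attains its minimum over $\R$ at some $t^*\in[0,1]$, and then $q^*\in\partial H(t^*)$. In both cases below, $\tilde f$ and $x_J$ are the affine interpolants of the $h_t$ and of the $y_t$ between consecutive vertices.

$\bullet$ Case 1: $0<t^*<1$. We use the vertices $0,t^*,1$, taking $q=q^*$ at $t^*$. On both intervals, the right-hand side of \eqref{eq:mass} is at most $m/2+\eta+\eta\Delta\le\frac34m$. By \eqref{eq:size}, $\Lip(\tilde f-f)\le2m/\rho$.

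$\bullet$ Case 2: $t^*\in\{0,1\}$. Reversing the parameter if necessary, assume $t^*=0$. Then $\partial H(t)\subset[q^*,q_1]$ for $0<t<1$. We use the vertices $2^{-j}$, $j\ge0$, taking any $q\in\partial H(2^{-j})$ for $j\ge1$, and we set $\tilde f(0)=f(0)$. Consecutive vertices satisfy $\hat t+\hat t'\le3(t'-t)$. So the right-hand side of \eqref{eq:mass} is at most $m/2+2\eta+3\eta\Delta\le\frac34m$. By \eqref{eq:size}, $\tilde f$ is continuous at $0$ and $\Lip(\tilde f-f)\le6m/\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arcs}]
Put $\gamma_0(t)=(1-t)f_0+tf_1$. Joining points of $C$ at which $f_0$ and $f_1$ attain their suprema, we get an $m$-chord $(x,\gamma_0)$ over $[0,1]$ for some $m>0$. Let
$$
m_k=(3/4)^km\qquad\text{and}\qquad\rho_k=(7/8)^k\cdot42m/\eps,
$$
so that $\sum_k\rho_k<\infty$ and $\sum_k6m_k/\rho_k=\eps$.

The chord $(x,\gamma_0)$ forms generation $0$. Suppose that we have $\gamma_k$ and the $m_k$-chords $(x_J,\gamma_k|_J)$ of generation $k$, and let $U_k$ be the union of the interiors of their intervals. Apply Lemma~\ref{lem:chord} with $\rho=\rho_k$ to each of these chords. This defines generation $k+1$, and also $\gamma_{k+1}$ on $U_k$. Outside $U_k$ we put $\gamma_{k+1}=\gamma_k$. By part (a) of the lemma, $\Lip(\gamma_{k+1}-\gamma_k)\le6m_k/\rho_k$ on $[0,1]$. So $(\gamma_k)$ converges uniformly to a curve $\gamma$ from $f_0$ to $f_1$ with $\Lip(\gamma-\gamma_0)\le\eps$.

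Let $t\in[0,1]$. Suppose first that $t\notin U_k$ for some $k$, and take the least such $k$. Then $t$ is an endpoint of an interval of generation $k$, so $\gamma(t)=\gamma_k(t)\in\NA(C)$. Otherwise, $t$ lies in a decreasing sequence of intervals $J_k$, one from each generation. The segments $S_k=x_{J_k}(J_k)$ satisfy $S_{k+1}\subset S_k+\rho_kB_X$, so their union is totally bounded. By \eqref{eq:chord}, the points $x_k=x_{J_k}(t)$ satisfy $\sigma(\gamma_k(t))-\gamma_k(t)(x_k)\le m_k$. Hence $\gamma(t)$ attains its supremum over $C$ at any cluster point of $(x_k)$.
\end{proof}

\section{Sharpness of the results}\label{sect:examples}

The maps in Theorem~\ref{thm:main} are uniform limits of smooth maps, and one may ask whether they can be chosen smooth themselves. This is impossible already for curves.

\begin{theorem}\label{thm:example}
Every separable Banach space $X$ containing an isomorphic copy of $c_0$ has an equivalent norm with the following properties.
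\begin{enumerate}
\item[(a)] Every $C^1$ curve from an interval into $\NA(X)\setminus\{0\}$ is contained in a ray issuing from the origin.
\item[(b)] Any finitely many non-zero, pairwise non-proportional elements of $\NA(X)$ are linearly independent.
\end{enumerate}
\end{theorem}

For three functionals, (b) is due to Mart\'{\i}n \cite{Martin}. The idea of perturbing the norm by small terms taken from a dense sequence goes back to Read \cite{Read}. We apply it to the dual norm, one coordinate at a time.

By Sobczyk's theorem, we may assume that $X=c_0\oplus_\infty Y$ with $Y$ separable. Let $(e_n)$ be the unit vector basis of $c_0$, and let $e_n^*\in X^*$ be the coordinate functionals, which vanish on $Y$. Choose
$$
a_n,b_n\in B_X\cap\bigl(Y+\Lin\{e_j\colon j<n\}\bigr)
$$
so that every tail of the sequence $(a_n,b_n)$ is dense in $B_X\times B_X$. Choose also $\eps_n>0$ with $\eps=\sum_n\eps_n<1$. For $f\in X^*$ define
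\begin{align*}
p_n(f)&=\max\bigl\{|f(e_n)|,\ |f(e_n+\eps_na_n)|,\ |f(e_n+\eps_nb_n)|\bigr\},\\
\tri f&=\|f|_Y\|+\sum_{n=1}^\infty p_n(f).
\end{align*}
This is a weak$^*$ lower semicontinuous norm with $\|f\|\le\tri f\le(1+\eps)\|f\|$. It is therefore dual to an equivalent norm on $X$. Until the end of the proof of Theorem~\ref{thm:example}, $\NA(X)$ refers to this norm.

Put $\Phi(\alpha,\beta)=\max\{0,\alpha,\beta\}+\min\{0,\alpha,\beta\}$, and note that
\begin{equation}\label{eq:corner}
\Phi(\alpha,\beta)=\beta+\min\{\alpha,0\}\qquad\text{if }|\alpha|<\beta .
\end{equation}

\begin{lemma}\label{lem:tail}
If $f\in\NA(X)$, then for all sufficiently large $n$,
\begin{equation}\label{eq:tail}
f(e_n)=-\frac{\eps_n}2\,\Phi\bigl(f(a_n),f(b_n)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Take $x$ in the new unit ball with $f(x)=\tri f$. Fix $n$, and let $u$ and $l$ be the largest and the smallest of the numbers $0,f(a_n),f(b_n)$. With $\lambda=f(e_n)+\frac{\eps_n}2(u+l)$, we have
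$$
p_n(f)=\max\{f(e_n)+\eps_nu,\,-f(e_n)-\eps_nl\}=|\lambda|+\frac{\eps_n}2(u-l).
$$
Let $h=f-\lambda e_n^*$. It agrees with $f$ on $Y+\Lin\{e_j\colon j<n\}$. Hence $p_j(h)=p_j(f)$ for $j<n$, and $p_n(h)=p_n(f)-|\lambda|$. For $j>n$ we have $p_j(h)\le p_j(f)+\eps_j|\lambda|$. Consequently,
$$
\tri f-|\lambda|\,|e_n^*(x)|\le h(x)\le\tri h\le\tri f-(1-\eps)|\lambda| .
$$
So $\lambda=0$ whenever $|e_n^*(x)|<1-\eps$, which holds for all large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
(a) Let $\gamma$ be such a curve. It is enough to show that $\gamma'(t)$ is a multiple of $\gamma(t)$ for every $t$. Indeed, then $\gamma'=\lambda\gamma$ with $\lambda$ continuous, and so $\gamma(t)=\exp(\int_{t_0}^t\lambda)\,\gamma(t_0)$.

Suppose not. Then $\gamma(t)$ and $\gamma'(t)$ are linearly independent on an open interval. By Lemma~\ref{lem:tail} and Baire's theorem, there are an open subinterval $U$ and $N\in\N$ such that $\gamma(t)$ satisfies \eqref{eq:tail} for all $t\in U$ and $n\ge N$. Fix $t_0\in U$, and choose $a,b$ in the original unit ball with
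$$
\gamma(t_0)(a)=0,\qquad\gamma'(t_0)(a)>0,\qquad\gamma(t_0)(b)>0 .
$$
On a small compact interval $J\subset U$ centred at $t_0$ we have $\gamma'(t)(a)>0$ and $|\gamma(t)(a)|<\gamma(t)(b)$, and $\gamma(t)(a)$ has opposite signs at the ends of $J$. These conditions are open in $(a,b)$, so they hold for $(a_n,b_n)$ with some $n\ge N$. By \eqref{eq:corner} and \eqref{eq:tail},
$$
\min\{\gamma(t)(a_n),0\}=-\frac2{\eps_n}\gamma(t)(e_n)-\gamma(t)(b_n)\qquad(t\in J).
$$
The right-hand side is differentiable. The left-hand side is not differentiable at the zero of $\gamma(\cdot)(a_n)$ inside $J$, a contradiction.

(b) Let $f_1,\dots,f_k\in\NA(X)$ be non-zero and pairwise non-proportional, and suppose that $\sum_ic_if_i=0$. Evaluating at $e_n$ for large $n$, and using \eqref{eq:tail} and the density of the tails of $(a_n,b_n)$, we get
$$
\sum_{i=1}^kc_i\,\Phi\bigl(f_i(a),f_i(b)\bigr)=0
$$
for all $a,b$ in the original unit ball. Choose $b$ with $f_i(b)\ne0$ for all $i$. Changing the signs of some pairs $(c_i,f_i)$, we may assume that all $f_i(b)$ are positive. Since $\sum_ic_if_i(b)=0$, formula \eqref{eq:corner} gives
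$$
\sum_{i=1}^kc_i\min\{f_i(a),0\}=0
$$
for all small $a$, and by homogeneity for all $a\in X$. Fix $j$, and take a point of $\ker f_j$ which lies in no other $\ker f_i$. Near this point all terms with $i\ne j$ are linear, while $\min\{f_j,0\}$ is not. Hence $c_j=0$.
\end{proof}

Theorem~\ref{thm:main} involves no loss depending on the dimension of $K$. Our second example shows that this relies on the Hilbertian metric of $K$. The proof adapts an averaging argument used by Godefroy and Kalton \cite{GK} and by Godefroy and Ozawa \cite{GO} for Lipschitz-free spaces.

\begin{proposition}\label{prop:BAP}
There are a closed subspace $X$ of $c_0$ and a compact convex set $K\subset X^*$ such that, for every $L$, the inclusion $K\longrightarrow X^*$ is not a uniform limit of $L$-Lipschitz maps $K\longrightarrow\NA(X)$. In particular, there is no Lipschitz map $g\colon X^*\longrightarrow\NA(X)$ with $g-\id$ bounded.
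\end{proposition}

\begin{proof}
Let $X\subset c_0$ fail the approximation property \cite[Section~2.d]{LT}. Then so does $X^*$ \cite[Theorem~1.e.7]{LT}. As a separable dual, $X^*$ has the Radon-Nikod\'ym property, so Lipschitz maps from finite-dimensional cubes into $X^*$ are differentiable almost everywhere \cite[Chapter~6]{BL}. Let $E_n\subset X^*$ be spanned by the restrictions of the first $n$ coordinate functionals. A norm-preserving extension of an element of $\NA(X)$ attains its norm on $c_0$, and so is finitely supported. Thus $\NA(X)\subset\bigcup_nE_n$.

Choose a linearly independent sequence $(y_j)$ with dense span in $X^*$ and $\|y_j\|\le2^{-j}$. Let $\Omega=[0,1]^\N$ with the product Lebesgue measure, and put $K=\{\sum_jt_jy_j\colon t\in\Omega\}$. Suppose that $g\colon K\longrightarrow\NA(X)$ is $L$-Lipschitz and $\|g-\id\|_\infty\le\eps$. Put $G(t)=g(\sum_jt_jy_j)$. By Fubini's theorem, for almost every $t$ all the derivatives $\partial_jG(t)$ exist and
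$$
\Bigl\|\sum_jc_j\,\partial_jG(t)\Bigr\|\le L\Bigl\|\sum_jc_jy_j\Bigr\|
$$
for all finitely supported $(c_j)$. The closed sets $\Omega_n=G^{-1}(E_n)$ increase to $\Omega$. Almost everywhere on $\Omega_n$ we have $\partial_jG\in E_n$, because a subset of the line has only countably many isolated points. Therefore
$$
T_ny_j=\int_{\Omega_n}\partial_jG\qquad(j\in\N)
$$
defines a linear operator $T_n\colon X^*\longrightarrow E_n$ of norm at most $L$. Integrating first in $t_j$, we find
$$
\lim_nT_ny_j=\int_\Omega\partial_jG=\int_\Omega\bigl(G|_{t_j=1}-G|_{t_j=0}\bigr),
$$
which is within $2\eps$ of $y_j$. If such a $g$ existed for every $\eps>0$, with the same $L$, then $X^*$ would have the bounded approximation property. This proves the first assertion. For the second, consider the maps $f\mapsto g(kf)/k$, $k\in\N$, on $K$.
\end{proof}

\section{A question about higher dimensions}\label{sect:question}

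Corollary~\ref{cor:subspaces} holds in every finite dimension, but it gives only an upper Lipschitz estimate. Corollary~\ref{cor:planes} gives a two-sided estimate, but only for planes. The proof of the latter places a vertex at a point where the derivative of a convex function of one variable passes the middle of its range. With several parameters, this point would have to be replaced by a hypersurface, and we have not been able to carry this out.

\begin{problem}
Let $X$ be a Banach space, let $E$ be a finite-dimensional subspace of $X^*$ with $\dim E\ge3$, and let $\eps>0$. Is there a map $\Psi\colon E\longrightarrow\NA(X)$ with $\Lip(\Psi-\id)\le\eps$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{BL} Y.~Benyamini and J.~Lindenstrauss, \emph{Geometric Nonlinear Functional Analysis, Vol.~1}, Amer. Math. Soc. Colloq. Publ. 48, 2000.

\bibitem{BP1} E.~Bishop and R.~R.~Phelps, \emph{A proof that every Banach space is subreflexive}, Bull. Amer. Math. Soc. \textbf{67} (1961), 97--98.

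\bibitem{BP2} E.~Bishop and R.~R.~Phelps, \emph{The support functionals of a convex set}, in: Convexity, Proc. Sympos. Pure Math. 7, Amer. Math. Soc., 1963, 27--35.

\bibitem{BR} A.~Br{\o}ndsted and R.~T.~Rockafellar, \emph{On the subdifferentiability of convex functions}, Proc. Amer. Math. Soc. \textbf{16} (1965), 605--611.

\bibitem{DeB} C.~A.~De~Bernardi, \emph{Higher connectedness properties of support points and functionals of convex sets}, Canad. J. Math. \textbf{65} (2013), 1236--1254.

\bibitem{DV} C.~A.~De~Bernardi and L.~Vesel\'y, \emph{On support points and support functionals of convex sets}, Israel J. Math. \textbf{171} (2009), 15--27.

\bibitem{God} G.~Godefroy, \emph{The Banach space $c_0$}, Extracta Math. \textbf{16} (2001), 1--25.

\bibitem{GK} G.~Godefroy and N.~J.~Kalton, \emph{Lipschitz-free Banach spaces}, Studia Math. \textbf{159} (2003), 121--141.

\bibitem{GO} G.~Godefroy and N.~Ozawa, \emph{Free Banach spaces and the approximation properties}, Proc. Amer. Math. Soc. \textbf{142} (2014), 1681--1687.

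\bibitem{KLMW1} V.~Kadets, G.~L\'opez, M.~Mart\'{\i}n and D.~Werner, \emph{Equivalent norms with an extremely nonlineable set of norm attaining functionals}, J. Inst. Math. Jussieu \textbf{19} (2020), 259--279.

\bibitem{KLMW2} V.~Kadets, G.~L\'opez, M.~Mart\'{\i}n and D.~Werner, \emph{Norm attaining operators of finite rank}, in: The Mathematical Legacy of Victor Lomonosov, De Gruyter, 2020; numbering as in arXiv:1905.08272.

\bibitem{LT} J.~Lindenstrauss and L.~Tzafriri, \emph{Classical Banach Spaces I}, Springer, 1977.

\bibitem{Martin} M.~Mart\'{\i}n, \emph{A Banach space whose set of norm-attaining functionals is algebraically trivial}, J. Funct. Anal. \textbf{288} (2025); arXiv:2406.07273.

\bibitem{Moreau} J.-J.~Moreau, \emph{Proximit\'e et dualit\'e dans un espace hilbertien}, Bull. Soc. Math. France \textbf{93} (1965), 273--299.

\bibitem{Phelps} R.~R.~Phelps, \emph{Convex Functions, Monotone Operators and Differentiability}, 2nd ed., Lecture Notes in Math. 1364, Springer, 1993.

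\bibitem{Read} C.~J.~Read, \emph{Banach spaces with no proximinal subspaces of codimension 2}, Israel J. Math. \textbf{223} (2018), 493--504.

\bibitem{Rmoutil} M.~Rmoutil, \emph{Norm-attaining functionals need not contain 2-dimensional subspaces}, J. Funct. Anal. \textbf{272} (2017), 918--928.

\bibitem{Singer} I.~Singer, \emph{The Theory of Best Approximation and Functional Analysis}, SIAM, 1974.

\bibitem{Vesely} L.~Vesel\'y, \emph{A parametric smooth variational principle and support properties of convex sets and functions}, J. Math. Anal. Appl. \textbf{350} (2009), 550--561.

\end{thebibliography}

\end{document}
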